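# Inhomogeneous NLS equations that transmit fast solitons without radiation are equivalent to the standard NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The familiar integrable inhomogeneous nonlinear Schrödinger (NLS) equations are point transforms of the standard NLS. We prove a converse in which the only sign of integrability assumed is the survival of a fast soliton. Join two such equations by an arbitrary smooth layer, where dispersion, drift, nonlinearity, potential and gain depend on $x$ and $t$. If the whole equation is equivalent to the standard NLS, a soliton of velocity $v$ crosses the layer with a defect smaller than any power of $1/v$. Otherwise the defect is at least $cv^{-5}$ for an open set of crossing times. The exponent 5 is optimal. A second version requires integrability only on the incoming side.

---

Many NLS equations with variable coefficients carry exact solitons [1,2]. Kundu [3] explained this by reducing them to the standard NLS through changes of coordinates, scale and gauge (see also [4]). He further concluded that there are no other integrable cases, a claim supported by Painlevé analysis [5]. For coefficients depending on both $x$ and $t$, the reducible equations have been described and compared with the outcome of the Painlevé test or of a Lax pair ansatz [6–9]. These criteria are formal, and they do not say whether an equation that is *not* reducible can still let solitons pass without loss. The answer is not obvious. The linear Schrödinger equation has reflectionless potentials, and the radiation caused by a potential can be offset by modulating the nonlinearity [10].

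We prove here that it cannot, and thereby turn the equivalence of [3] into a necessary and sufficient condition with a sharp quantitative gap. We assume no Lax pair, symmetry or conservation law. The coefficients need not be small, slowly varying or analytic. The proof rests on three identities for the phase of a fast soliton, each containing an integral of definite sign.

Consider, on $\mathbb R\times I$ with $I=[t_-,t_+]$, the equation

$$iQ_t+\tfrac12DQ_{xx}+iBQ_x+R|Q|^2Q-WQ=0. \tag{1}$$

The coefficients are smooth functions of $(x,t)$, with $D>0$, $R$ real, and $B,W$ complex. The point transformation

$$Q=e^{\chi(x,t)}u\big(X(x,t),T(t)\big),\qquad X_x>0,\quad T_t>0, \tag{2}$$

gives the normal form

$$iu_T+\tfrac12u_{XX}+g|u|^2u-Vu=0 \tag{3}$$

exactly when

$$DX_x^2=T_t,\qquad \chi_x=-\frac{X_{xx}}{2X_x}-\frac iD\Big(\frac{X_t}{X_x}+B\Big). \tag{4}$$

The new coefficients are

$$g=\frac{Re^{2\operatorname{Re}\chi}}{T_t},\qquad V=\frac{W-i\chi_t-iB\chi_x-\frac12D(\chi_{xx}+\chi_x^2)}{T_t}. \tag{5}$$

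These formulas follow by substitution and are known in various forms [6–9]. The standard NLS is the case $g=1$, $V=0$.

We say that (1) is of *Kundu type* if some transformation (2) takes it to the standard NLS and its coefficients have the following form: $D,R>0$ and $\operatorname{Im}W$ depend only on $t$, $B$ is real and affine in $x$, and $\operatorname{Re}W$ is at most quadratic in $x$. These are the focusing equations of [3]. For them (4) gives $X=\rho(t)x+f(t)$, with $\operatorname{Re}\chi$ independent of $x$ and $\operatorname{Im}\chi$ at most quadratic in $x$.

The *solitons* of such an equation are the images of the standard one-soliton solutions. At each time, a soliton is a positive function times $e^{iP(x)}$, where $P$ is a real polynomial of degree at most two. By (4) and (5), a transformation of the standard NLS into itself has $X_x=e^{\operatorname{Re}\chi}$ constant and $\chi$ affine in $x$. It therefore permutes the solitons, and the definition is unambiguous.

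Call a function *small at* $\pm\infty$ if it and all its derivatives decay there faster than every power of $|x|$, uniformly in $t$. Equation (1) has *integrable ends* if its coefficients agree, up to small functions, with those of one equation of Kundu type at $-\infty$ and of another at $+\infty$.

In that case, take $T$ from the reduction of the left end. Integrate (4) from $-\infty$, matching $X$ and $\chi$ to the same reduction. Then $g-1$ and $V$ are small at $-\infty$. At $+\infty$, up to small functions, $X$ is affine, $\operatorname{Re}\chi$ is independent of $x$, and $\operatorname{Im}\chi$ is quadratic. Hence $g-g_+$ and $V-V_+$ are small at $+\infty$, where $g_+,V_+$ define an equation $E_+$ of Kundu type. Since $X_x^{\pm1}$ and $\operatorname{Re}\chi$ are bounded, the map $Q\mapsto u$ is an isomorphism of $L^2$.

From now on we work with (3), write $x,t$ for $X,T$, and put

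$$g=1+h,\qquad V=U+i\gamma .$$

Let $\mathcal C$ be the class of smooth functions that are small at $-\infty$ and whose derivatives of all orders, including order zero, grow at most polynomially. The reduction above gives

**(H)** $h,U,\gamma$ are real and belong to $\mathcal C$, and $h$, $\gamma$ and $\partial_x^kU$ for $k\ge2$ are bounded.

Let $J\subset(t_-,t_+)$ be an open interval and let $x_*\le+\infty$. Under (H), equation (3) is equivalent to the standard NLS on $(-\infty,x_*)\times J$ if and only if $h=U=\gamma=0$ there. Indeed, by (4) and (5), equivalence makes $g$ independent of $x$ and $V$ polynomial in $x$, and decay at $-\infty$ does the rest.

For $t_0\in(t_-,t_+)$, let $u_{v,t_0}$ be the solution of (3) that coincides at time $t_-$ with

$$u^0=e^{i(vx-(v^2-1)t/2)}\operatorname{sech}y,\qquad y=x-v(t-t_0). \tag{6}$$

For large $v$ this soliton starts far to the left and passes $x=0$ near time $t_0$. Any other fixed amplitude reduces to this one by scaling. Let $\mathcal M(t)$ be the set of all solitons of $E_+$ at time $t$, and define the *defect*

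$$d(v,t_0)=\inf_{\psi\in\mathcal M(t_+)}\|u_{v,t_0}(t_+)-\psi\|_{L^2}.$$

The soliton is thus free to change its amplitude, velocity, position and phase.

**Theorem 1.** *Let (1) have integrable ends. Exactly one of the following holds.*

*(a) The equation is equivalent to the standard NLS on $\mathbb R\times J$, and $d(v,t_0)=O(v^{-k})$ for every $k$ and every $t_0\in J$.*

*(b) It is not equivalent, and for all $t_0$ in a nonempty open subset of $J$,*

$$\liminf_{v\to\infty}v^5d(v,t_0)>0 .$$

*If $g$ and $V$ do not depend on time, the bound in (b) holds for every $t_0$. The exponent 5 cannot be lowered.*

The second result allows any medium satisfying (H), for instance one that is periodic or confining on the right. There may then be no outgoing solitons to compare with. Instead, we launch the same soliton twice, with a short delay, and compare the phases in a bounded window $\mathcal O=(x_1,x_2)$:

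$$\Pi(v,t)=\sup_{0\le a\le1}\int_{\mathcal O}\Big|\operatorname{Im}\big(u_{v,t}\,\overline{u_{v,t+a/v}}\big)(x,t)\Big|\,dx .$$

**Theorem 2.** *Assume (H). If (3) is equivalent to the standard NLS on $(-\infty,x_2)\times J$, then $\Pi(v,t)=O(v^{-k})$ for every $k$ and every $t\in J$. Otherwise $\liminf_{v\to\infty}v^5\Pi(v,t)>0$ for all $t$ in a nonempty open subset of $J$.*

So an arbitrarily narrow window tests the integrability of everything upstream. We prove both theorems in three steps.

**i) Expansion in the inverse velocity.** Put $\varepsilon=1/v$, $\tau=\tanh y$ and $\sigma=1-\tau^2$. We look for a formal solution

$$u=u^0e^{r+iS},\qquad r=\sum_{n\ge1}\varepsilon^nr_n(x,t,\tau),\qquad S=\sum_{n\ge1}\varepsilon^nS_n(x,t,\tau),$$

with $r_n,S_n$ real. Treat $x,t,\tau$ as independent, and write a prime for $\partial_x$ and a dot for $\partial_t$. Set

$$\nabla=\partial_x+\sigma\partial_\tau,\qquad A=\tfrac12\nabla^2-\tau\nabla .$$

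For $\phi=r+iS$, equation (3) becomes

$$i(\dot\phi+v\phi')+A\phi+\tfrac12(\nabla\phi)^2+\sigma(ge^{2r}-1)-V=0 .$$

Let $\{\cdot\}_n$ denote the coefficient of $\varepsilon^n$. We obtain $S_1'=h\sigma-U$ and $r_1'=\gamma$, and for $n\ge1$

$$\begin{aligned}S_{n+1}'&=-\dot S_n+Ar_n+\big\{\tfrac12(\nabla r)^2-\tfrac12(\nabla S)^2+g\sigma e^{2r}\big\}_n,\\ r_{n+1}'&=-\dot r_n-AS_n-\{\nabla r\,\nabla S\}_n .\end{aligned}\tag{7}$$

Integration from $-\infty$ determines $r_n,S_n$ uniquely as polynomials in $\tau$ with coefficients in $\mathcal C$. They do not depend on $t_0$. Their values on $(-\infty,x_*)\times J$ depend only on $h,U,\gamma$ in that region, and they vanish there if $h,U,\gamma$ do. If the ends are integrable, each coefficient is a polynomial in $x$ plus a function small at $+\infty$.

We expand in the basis $1,\tau,\sigma,\tau\sigma,\sigma^2,\tau\sigma^2,\sigma^3,\dots$, whose elements have degrees $0,1,2,\dots$ in $\tau$. The coefficient of $\sigma^k$ in $F$ is written $[\sigma^k]F$. For $f=f(x,t)$, direct differentiation gives

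$$\begin{aligned}
Af&=\tfrac12f''-f'\tau,\\
A(f\tau)&=-f'+\tfrac12f''\tau+2f'\sigma-2f\tau\sigma,\\
A(f\sigma)&=(\tfrac12f''+4f)\sigma-3f'\tau\sigma-5f\sigma^2,\\
A(f\tau\sigma)&=-3f'\sigma+(\tfrac12f''+4f)\tau\sigma+4f'\sigma^2-9f\tau\sigma^2,\\
A(f\sigma^2)&=(\tfrac12f''+12f)\sigma^2-5f'\tau\sigma^2-14f\sigma^3 .
\end{aligned}\tag{8}$$

**ii) Three identities of definite sign.** We treat the two theorems together.

- For Theorem 1, *negligible* means small at $+\infty$ for $t\in J$, and $x_*=+\infty$.
- For Theorem 2, it means zero on $\mathcal O\times J$, and $x_*=x_2$.

In both cases, derivatives of negligible functions are negligible, and so are their products with elements of $\mathcal C$. If $F\ge0$ and $\int_{-\infty}^xF$ is negligible, then $F=0$ on $(-\infty,x_*)\times J$.

**Lemma.** *If $S_1,\dots,S_5$ are independent of $\tau$ up to negligible terms, then $h=\gamma=U=0$ on $(-\infty,x_*)\times J$.*

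*Proof.* We work in that region. For $f=h,\gamma,U$, and for the function $\kappa$ introduced below, $f_k$ denotes the $k$-fold primitive from $-\infty$. Put

$$\ell(F)=5[\sigma^2]F+6[\sigma^3]F,$$

so that $\ell$ vanishes on polynomials of degree at most three.

*The nonlinearity.* We have $r_1=\gamma_1$ and $S_1=h_1\sigma-U_1$, so $h_1$ is negligible. By (7) and (8), $S_2$ has degree at most two, and

$$r_2=\mu-U_1\tau-(\tfrac12h+4h_2)\sigma+3h_1\tau\sigma+5h_2\sigma^2,\qquad \mu=\tfrac12U-\dot\gamma_2 .$$

Next, with $\nabla S_1=-U+h\sigma-2h_1\tau\sigma$,

$$S_3'=-\dot S_2+Ar_2+\tfrac12\gamma^2-\tfrac12(\nabla S_1)^2+2g\sigma(r_2+\gamma_1^2).$$

Its two highest even coefficients involve neither $U$ nor $\gamma$:

$$\begin{aligned}[\sigma^2]S_3'&=16h+72h_2-8hh_2-\tfrac32h^2-2h_1^2,\\ [\sigma^3]S_3'&=-60h_2+10hh_2+2h_1^2 .\end{aligned}$$

Hence $\ell(S_3')=80h+20hh_2+2h_1^2-\frac{15}2h^2$, and

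$$\ell(S_3)=80h_1+20h_1h_2-\int_{-\infty}^x\big(\tfrac{15}2h^2+18h_1^2\big). \tag{9}$$

Every term other than the integral is negligible. Therefore $h=0$.

*The gain.* With $h=0$, the recursion gives

$$r_2=\mu-U_1\tau,\qquad S_2=\dot U_2+\tfrac12\gamma-\gamma_1\tau+2\gamma_2\sigma,$$

$$\nabla r_2=\mu'-U\tau-U_1\sigma,\qquad \nabla S_2=\dot U_1+\tfrac12\gamma'-\gamma\tau+\gamma_1\sigma-4\gamma_2\tau\sigma .$$

It also gives $S_3=\zeta+b\tau+\kappa\sigma$, where

$$b=2\dot\gamma_2-U,\qquad \kappa'=-U-4\dot\gamma_2+2\gamma_1^2 . \tag{10}$$

By hypothesis $\kappa$ is negligible. From $r_3'=-\dot r_2-AS_2+\gamma U$ we find, modulo terms of degree at most one,

$$r_3\equiv(\gamma_1-8\gamma_3)\sigma+4\gamma_2\tau\sigma+10\gamma_3\sigma^2 .$$

In

$$S_4'=-\dot S_3+(A+2\sigma)r_3+\gamma\nabla r_2+U\nabla S_2+\sigma\big(4r_1r_2+\tfrac43r_1^3\big),$$

only $(A+2\sigma)r_3$ can have degree above three. Thus

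$$[\sigma^2]S_4=18\gamma_2+144\gamma_4,\qquad [\sigma^3]S_4=-120\gamma_4 .$$

So $\gamma_4$ is negligible, and with it $\gamma_3,\gamma_2,\gamma_1$.

Now write $r_4=\lambda+\nu\tau+p\sigma+q\tau\sigma+\omega\sigma^2$. The equation $r_4'=-\dot r_3-AS_3-\gamma\nabla S_2+U\nabla r_2$ yields

$$\begin{aligned}p&=-\dot\gamma_2+8\dot\gamma_4-2b-\tfrac12\kappa'-4\kappa_1-\tfrac12\gamma_1^2-\tfrac12U_1^2,\\ q'&=-4\dot\gamma_2+2b+3\kappa'+4\gamma\gamma_2,\\ \omega&=5\kappa_1-10\dot\gamma_4 .\end{aligned}$$

The last equation we need is

$$\begin{aligned}S_5'={}&-\dot S_4+(A+2\sigma)r_4+\gamma\nabla r_3+\tfrac12(\nabla r_2)^2+U\nabla S_3-\tfrac12(\nabla S_2)^2\\&+\sigma\big(4r_1r_3+2r_2^2+4r_1^2r_2+\tfrac23r_1^4\big).\end{aligned}\tag{11}$$

By (8), $\ell\big((A+2\sigma)r_4\big)=-15p+20q'+\frac52\omega''-12\omega$. The terms of (11) that can have degree above three contribute as follows.

| Term | Value of $\ell$ |
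|---|---|
| $-\dot S_4$ | $-90\dot\gamma_2$ |
| $(A+2\sigma)r_4$ | $-90\dot\gamma_2+70b+80\kappa'+\frac{15}2(\gamma_1^2+U_1^2)+80\gamma\gamma_2$ |
| $\gamma\nabla r_3$ | $110\gamma\gamma_2$ |
| $\frac12(\nabla r_2)^2$ | $\frac52U_1^2$ |
| $-\frac12(\nabla S_2)^2$ | $-\frac52\gamma_1^2+8\gamma_2^2+20\gamma\gamma_2$ |
| $4\sigma r_1r_3$ | $20\gamma_1^2+80\gamma_1\gamma_3$ |
| $2\sigma r_2^2$ | $-10U_1^2$ |

The terms in $U_1^2$ cancel. By (10), $b=6\dot\gamma_2+\kappa'-2\gamma_1^2$, so the sum is

$$\ell(S_5')=240\dot\gamma_2+150\kappa'-115\gamma_1^2+210\gamma\gamma_2+8\gamma_2^2+80\gamma_1\gamma_3 .$$

Integration by parts gives

$$\ell(S_5)=240\dot\gamma_3+150\kappa+210\gamma_1\gamma_2+80\gamma_2\gamma_3-\int_{-\infty}^x\big(325\gamma_1^2+72\gamma_2^2\big). \tag{12}$$

Again every term other than the integral is negligible. Therefore $\gamma_1=0$, and so $\gamma=0$.

*The real potential.* With $h=\gamma=0$ we have $r_1=0$, $S_2=\dot U_2$, $b=-U$ and $\kappa=-U_1$. The equations already written give

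$$\zeta'=-\ddot U_2+\tfrac14U''+U-\tfrac12U^2,\qquad r_3=-\dot U_1+2\dot U_2\tau,\qquad[\sigma]S_4=3\dot U_2,$$

$$\lambda=\tfrac32\ddot U_2-\tfrac18U''-\tfrac32U+\tfrac12U^2,\qquad \nu'=-3\ddot U_2+\tfrac34U''+U-\tfrac32U^2,$$

$$p=\tfrac52U+4U_2-\tfrac12U_1^2,\qquad q=-5U_1,\qquad\omega=-5U_2 .$$

By (11), $[\sigma^3]S_5'=-12\omega=60U_2$. Hence $U_3$ and its derivatives are negligible. Also by (11),

$$\begin{aligned}[\sigma]S_5'={}&-3\ddot U_2+\big(2\lambda+2\nu'+\tfrac12p''+4p-3q'\big)\\&-\tfrac12(U_1U'+U^2)-2U^2+\big(\tfrac12U^2+2U_1^2\big).\end{aligned}$$

Substituting and integrating, we obtain

$$[\sigma]S_5=16U_3-6\ddot U_3+26U_1+\tfrac52U'-UU_1-\tfrac72\int_{-\infty}^xU^2 . \tag{13}$$

Therefore $U=0$. ∎

**iii) Passage to exact solutions.** Suppose $U$ is real and smooth, with $\partial_x^kU$ bounded for all $k\ge2$. Then the propagator of $i\partial_t+\frac12\partial_x^2-U$ is unitary on $L^2$, and for small $|t-t'|$ it maps $L^1$ to $L^\infty$ with norm at most $C|t-t'|^{-1/2}$ [11]. Consequently it maps $L^2$ boundedly into $L^4(I;L^\infty)$ [12].

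On an interval of length $l$ we have

$$\||u|^2u\|_{L^1L^2}\le l^{1/2}\|u\|_{L^4L^\infty}^2\|u\|_{L^\infty L^2},$$

and $\frac d{dt}\|u\|_{L^2}^2=2\int\gamma|u|^2$. The contraction argument of [13] therefore gives a unique solution of (3) in $C(I;L^2)\cap L^4(I;L^\infty)$. Its norm is controlled by the $L^2$ norm of the data.

If $\tilde u$ solves (3) up to an error $F$, then Duhamel's formula and Gronwall's inequality give

$$\|u(t)-\tilde u(t)\|_{L^2}\le C\big(\|u(t')-\tilde u(t')\|_{L^2}+\|F\|_{L^1L^2}\big). \tag{14}$$

Here $C$ depends on $u,\tilde u$ only through their $L^4L^\infty$ norms, so it is uniform in $v$ below. The same statements hold for $E_+$.

Fix $N\ge6$. Let $\tilde u$ be $u^0$ times the formal series $e^{r+iS}$, truncated after order $\varepsilon^N$. Its error is $\varepsilon^Nu^0$ times a polynomial in $\varepsilon$ and $\tau$ with coefficients in $\mathcal C+i\mathcal C$. Put

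$$s=v^\delta,\qquad t_1=t_0+\varepsilon s .$$

For $t\le t_1$ we have $x\le y+s$. Each coefficient is then bounded by $C(1+|y|)^ms^m$ for some $m$. Choose $\delta>0$ so small that each of the finitely many powers of $s$ occurring below is at most $v^{1/2}$.

At time $t_-$, the difference $\tilde u-u^0$ is $O(v^{-k})$ in $L^2$ for all $k$, because the coefficients are small at $-\infty$. Thus (14) gives

$$\|u_{v,t_0}(t)-\tilde u(t)\|_{L^2}\le C\varepsilon^{N-1/2},\qquad t_-\le t\le t_1, \tag{15}$$

locally uniformly in $t_0$. For these times and bounded $y$,

$$\tilde u=u^0\exp\Big(\sum_{n\le5}\varepsilon^n(r_n+iS_n)\Big)+O(\varepsilon^{11/2}). \tag{16}$$

*Proof of Theorem 2.* If the equation is standard on $(-\infty,x_2)\times J$, then $\tilde u=u^0$ there. Since $N$ is arbitrary, (15) gives the first claim.

Otherwise the Lemma provides a least $n\le5$ for which $S_n$ depends on $\tau$ at some point of $\mathcal O\times J$. By (15) and (16), the integrand in $\Pi$ equals

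$$\varepsilon^n\operatorname{sech}x\,\operatorname{sech}(x+a)\,\big|S_n(x,t,\tanh x)-S_n(x,t,\tanh(x+a))\big|$$

up to $O(\varepsilon^{n+1/2})$ in $L^1(\mathcal O)$. A nonconstant polynomial is not constant on any interval. So for some $a$, the coefficient of $\varepsilon^n$ is nonzero on an open subset of $\mathcal O\times J$. ∎

*Proof of Theorem 1.* We first move the measurement from time $t_+$ back to time $t_1$. Let $z$ solve $E_+$ with $z(t_1)=\tilde u(t_1)$. This datum is $e^{ivx}$ times a function of $x-s$ that stays bounded in the Schwartz space as $v\to\infty$.

Reduce $E_+$ to the standard NLS, using $X=\rho(t)x+f(t)$ and $T=T(t)$. The datum becomes $e^{iKX}$ times a Schwartz-bounded function of $X-X_1$, where

$$X_1=\rho(t_1)s+f(t_1),\qquad K=\frac{v+O(s)}{\rho(t_1)}>0 .$$

On bounded time intervals, the standard NLS flow keeps bounded subsets of the Schwartz space bounded [14]. By Galilean invariance, for every $j$,

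$$|z(x,t)|\le C_j\big(1+|x-\xi(t)|\big)^{-j},\qquad \rho(t)\xi(t)+f(t)=X_1+K\big(T(t)-T(t_1)\big).$$

In particular $\xi(t)\ge cs$ on $[t_1,t_+]$. The differences $g-g_+$ and $V-V_+$ are small at $+\infty$ and are $O(1+x^2)$ everywhere. Hence $z$ solves (3) up to an error that is $O(v^{-k})$ in $L^1L^2$ for all $k$. By (14) and (15),

$$u_{v,t_0}(t_+)=z(t_+)+O(\varepsilon^{N-1/2})\quad\text{in }L^2 .$$

The flow of $E_+$ carries $\mathcal M(t_1)$ onto $\mathcal M(t_+)$. By (14) it is bi-Lipschitz on bounded subsets of $L^2$. Writing $d_1=\operatorname{dist}_{L^2}(\tilde u(t_1),\mathcal M(t_1))$, we conclude that

$$C^{-1}d_1-C\varepsilon^{N-1/2}\le d(v,t_0)\le Cd_1+C\varepsilon^{N-1/2}. \tag{17}$$

If the equation is standard on $\mathbb R\times J$, then $\tilde u(t_1)=u^0(t_1)\in\mathcal M(t_1)$ for large $v$. So $d_1=0$, and (a) follows.

Suppose it is not standard. Write $S_n$ as a polynomial $S_n^+$ in $(x,\tau)$ plus terms small at $+\infty$. By the Lemma there is a least $n\le5$ such that, for some $t\in J$, $S_n^+$ is not a polynomial of degree at most two in $x$ alone. Such times form an open set, and we take $t_0$ in it. For time-independent coefficients every $t_0$ qualifies.

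Let $\Delta F(y)=F(y+1)-F(y)$, and put

$$\Sigma(y)=\sum_{k\le5}\varepsilon^kS_k(s+y,t_1,\tanh y).$$

Take any $\psi=|\psi|e^{iP}\in\mathcal M(t_1)$. For $0\le y\le4$, the main term of (16) has modulus bounded below. Its distance from $\psi$ therefore controls the difference of the two phases modulo $2\pi$. The operator $\Delta^3$ annihilates both $P$ and the phase of $u^0$, however large their coefficients are. Since $\Sigma=o(1)$, the triangle inequality in $\mathbb R/2\pi\mathbb Z$ gives

$$\|\Delta^3\Sigma\|_{L^2(0,1)}\le C(d_1+\varepsilon^{11/2}). \tag{18}$$

On the other hand, the minimality of $n$ implies

$$\Delta^3\Sigma=\varepsilon^n\Delta^3G_s+O(\varepsilon^{n+1/2}),\qquad G_s(y)=S_n^+(s+y,t_0,\tanh y).$$

We claim that $\Delta^3G_s$ does not vanish identically on $(0,1)$. If $S_n^+$ is independent of $\tau$, then $G_s$ is a polynomial of degree at least three, and the claim is clear. Otherwise $G_s$ is meromorphic and has poles, all on the imaginary axis. The shifted terms in $\Delta^3G_s$ are regular there and cannot cancel these poles, which proves the claim.

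Thus $\|\Delta^3G_s\|^2_{L^2(0,1)}$ is a nonzero polynomial in $s$, and it is bounded below for large $s$. Together with (17) and (18), this gives $d(v,t_0)\ge cv^{-n}$ for all large $v$. This proves (b).

For optimality, take $g=1$ and $V=U=F'''(x)$, with $F\ne0$ a real Schwartz function. The formulas of step ii) and the recursion (7) give $r_1=r_3=r_5=S_2=S_4=0$. Up to terms small at $+\infty$, they also give

$$S_1=r_2=S_5'=0,\qquad S_3=-\tfrac12\|U\|_{L^2}^2,\qquad r_4=-\tfrac32\|U\|_{L^2}^2\,\tau .$$

The term $S_3$ is a constant phase, and $r_4$ is an infinitesimal translation of $\operatorname{sech}y$. So $\tilde u(t_1)$ lies within $O(\varepsilon^5)$ of a soliton. By (17) and (b),

$$cv^{-5}\le d(v,t_0)\le Cv^{-5}\qquad\text{for all large }v.\quad ∎$$

We now compare these results with earlier work. Alternative (a) does occur for inhomogeneous layers. For example, let $D(x)>0$ approach constants up to small terms, and take

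$$B=0,\qquad R=D^{-1/2},\qquad W=\tfrac12D^{3/4}(D^{1/4})_{xx}.$$

Constructions of this kind appear in [7–9]. Theorem 1 shows that reducible layers are the *only* ones transparent to fast solitons.

Holmer, Marzuola and Zworski [15] described the splitting of a fast soliton by a delta potential. Hogan and Murphy [16] proved that fast solitons are transmitted through decaying real potentials, under spectral assumptions. Their error is $O(v^{-\beta})$ for certain $\beta<1$, up to times of order $\log v$. Theorem 1 supplies a lower bound for every nonzero Schwartz potential, real or complex. Reflectionless potentials are no exception. For $U=-\operatorname{sech}^2x$ one has $[\sigma]S_3^+=2$, and the proof gives $d\ge cv^{-3}$.

Perturbation theory based on inverse scattering computes the radiation amplitude to first order in the inhomogeneity [10,17]. At that order, the contributions of a potential and of a modulated nonlinearity can offset each other [10]. Identity (9) shows that the cancellation is never complete for fast solitons, whatever the potential. First-order theory can also miss the effect entirely. If $g=1$ and the Fourier transform of a real Schwartz potential $U\ne0$ vanishes near the origin, every term linear in $U$ in the outgoing expansion is zero. The defect is nevertheless of order $v^{-5}$, by (13).

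The closest rigorous lower bound known to us is due to Muñoz [18]. He proved inelasticity as $t\to\infty$, at fixed velocity, for $V=0$ and a monotone, slowly varying $g(x)$. The strategy of finding a defect in a high-order approximate solution and transferring it by a stability estimate comes from that work and from Martel and Merle [19]. Probing a potential at high velocity is familiar from linear scattering [20], and the term $\int U^2$ in (13) recalls the trace formulas of [21]. To our knowledge, identities (9), (12) and (13), and the resulting characterization for arbitrary layers, are new.

In conclusion, among equations with integrable ends, radiationless passage of fast solitons is the same property as equivalence to the standard NLS, and accuracy $o(v^{-5})$ at one amplitude is enough to decide it. With only one integrable end, the relative phase in a single window decides it for the whole upstream region. The theorems concern a fixed time interval. They make no assertion about the limit $t\to\infty$, about media with no integrable end, or about the lattice equations also considered in [3].
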